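\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\dm}{d^{\max}}

\begin{document}

\title{The largest degree in the quantum $K$-theory of a flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
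\subjclass[2020]{Primary 14N35; Secondary 19E08, 14N15, 14M15}

\begin{abstract}
  Products of Schubert classes in the quantum $K$-theory ring of a flag
  variety $G/P$ are polynomials in the deformation parameters.  For every
  $G/P$ we give a closed formula that determines the largest exponent of
  each parameter up to an absolute constant factor.  For all flag varieties
  of types A, B, and D, a finer formula gives this exponent up to an
  additive error that is linear in the rank, while the exponent itself can
  be quadratic.  The upper bound comes from affine lines in Gromov-Witten
  varieties.  The lower bound comes from differential forms on spaces of
  stable maps, which we build from determinants and Pfaffians.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper measures how far the powers of $q$ reach in the quantum
$K$-theory ring of an arbitrary flag variety.

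Let $X=G/P$, where $G$ is a simple and simply connected complex group and
$P$ is a parabolic subgroup.  The small quantum $K$-theory ring $\QK(X)$ of
Givental and Lee \cite{Giv,Lee} has a basis of Schubert classes $\cO_u$,
with products
\[
\cO_u\star\cO_v=\sum_{w,\,d\geq0}N^{w,d}_{u,v}\,q^d\,\cO_w\,.
\]
The degrees $d=\sum d_\alpha\alpha^\vee\in H_2(X;\Z)$ have one coordinate,
and one parameter $q_\alpha$, for each simple root $\alpha$ outside the set
$\Delta_P$ of simple roots of $P$.  We say that $d$ {\em occurs\/} if
$N^{w,d}_{u,v}\neq0$ for some $u,v,w$.

Nothing in the definition limits the degrees that occur.  Buch and Mihalcea
bounded them for Grassmannians \cite{BM}.  For cominuscule $X$, Buch,
Chaput, Mihalcea, and Perrin \cite{BCMP13} proved the sharp bound
$d\leq d_X(2)$, where $d_X(2)$ is the least degree of a curve joining two
general points.  They later treated Picard rank one \cite{BCMP16} and
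individual cominuscule products \cite{BCMP22}.  Finiteness for all $G/P$ is
due to Kato \cite{Kato1,Kato2} and to Anderson, Chen, and Tseng \cite{ACT},
and Chow and Leung gave another proof \cite{CL}.  Upper bounds can be
extracted from these proofs, but as far as we know, even the order of
magnitude of the optimal bound has not been found for general $G/P$.

Let $\dm_\alpha$ be the largest value of $d_\alpha$ among the degrees that
occur.  Write $\deg q_\alpha=\int_{\alpha^\vee}c_1(T_X)$.  For a positive
root $\beta$, let $c(\beta)$ be the maximum of $\deg q_{\alpha'}$ over the
simple roots $\alpha'\leq\beta$ outside $\Delta_P$.

\begin{thm1}\label{thm:all}
  There is an absolute constant $C$ such that, for every flag variety
  $X=G/P$ and every simple root $\alpha\notin\Delta_P$,
  \[
  \frac1C\sum_{\beta\geq\alpha}\frac1{c(\beta)}\ \leq\ \dm_\alpha\ \leq\
  C\sum_{\beta\geq\alpha}\frac1{c(\beta)}\,.
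  \]
\end{thm1}

The exceptional groups contribute finitely many varieties, so the substance
of this theorem lies in the classical types.  There we prove more.  Let $X$
be the variety of flags $S_{k_1}\subset\dots\subset S_{k_r}\subset\C^N$,
with $\dim S_k=k$, and put $k_0=0$.  In type A we take $k_r=N$ and
$\varepsilon=0$.  In the other types the flags are isotropic for a
symplectic ($\varepsilon=1$) or orthogonal ($\varepsilon=-1$) form.  If the
form is orthogonal and $N=2k_r$, we take one connected component and
assume, as we may, that $k_r-k_{r-1}\geq2$.

Divide $\{1,\dots,N\}$ into {\em blocks}.  The {\em left blocks\/} are the
intervals $(k_{l-1},k_l]$.  Outside type A they are followed by the
{\em middle block\/} $(k_r,N-k_r]$, which counts even when it is empty, and
then by the mirror images of the left blocks.  The {\em size\/} of a block
is its cardinality, except that the middle block has size
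$N-2k_r+2\varepsilon$.  For $a<b$, let $h(a,b)$ be the largest size among
the blocks from the one containing $a$ to the one containing $b$,
inclusive.  For $k=k_l<N$ set
\[
\tau_k=\sum_{1\leq a\leq k<b\leq N}\frac1{2\,h(a,b)}\,,
\]
and let $\dm_k$ be the maximum of $\int_dc_1(S_k^*)$ over the degrees that
occur.

\begin{thm1}\label{thm:classical}
  Every classical flag variety satisfies
  \[
  \dm_k\leq\tau_k+84\log\binom Nk
  \qquad\text{and}\qquad
  \dm_k\geq\begin{cases}
    \tau_k&\text{in type A,}\\
    \tau_k-k&\text{in types B and D,}\\
    \frac34\tau_k-k&\text{in type C.}
  \end{cases}
  \]
  The factor $\frac34$ can be omitted if no block has odd size greater
  than one.
\end{thm1}

Thus $\dm_k=\tau_k+O(N)$ in types A, B, and D, uniformly in $P$.  For
example, the complete flags in $\C^N$ have $\tau_k=k(N-k)/2$, whereas the
corresponding coordinate of $d_X(2)$ is $\min(k,N-k)$.  Forgetting the
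single subspace $S_{k+1}$ halves $\tau_k$.  Both theorems also hold for the
torus-equivariant ring, in which the same degrees occur
(Proposition~\ref{prop:criterion}).  We do not determine the exact value of
$\dm_k$, and we do not close the gap of $\frac34$ in type C.

Our starting point is the vanishing theorem behind the recent proof of
positivity in $\QK(X)$ by Buch, Chaput, Mihalcea, and Perrin \cite{BCMP26}.
It shows that $d$ occurs if and only if the curves of degree $d$ through
three points carry a logarithmic form of top degree.  No such form exists
when these curves move in families parametrized by $\bA^1$.  We produce
such families by counting equations, in the manner of Tsen's theorem, and
obtain inequalities between the slopes of the tautological bundles.

For the lower bound we construct forms on spaces of curves with many marked
points.  This draws on the computations of canonical classes by de Jong and
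Starr \cite{dJS} and by Braverman and Finkelberg \cite{BF}, on the divisors
of unbalanced maps studied by Coskun and Starr \cite{CS}, and on Pfaffians
of orthogonal bundles \cite{Mum,LS}.  The formula for $\tau_k$ appears when
these divisors are used simultaneously on a whole chain of quotients of
$X$, obtained by merging blocks in order of size.

Section~\ref{sec:criterion} contains the criterion for a degree to occur,
and section~\ref{sec:general} collects properties of general rational
curves.  The slope inequalities are proved in section~\ref{sec:slopes}, and
the forms are constructed in section~\ref{sec:forms}.  The two theorems are
deduced in section~\ref{sec:proofs}.

\section{A criterion for a degree to occur}\label{sec:criterion}

Fix $m\geq3$ distinct points $p_1,\dots,p_m\in\bP^1$, and let $M$ be the
fiber of $\Mb_{0,m}(X,d)\to\Mb_{0,m}$ over the resulting point.  The
underlying stack is smooth with normal crossing boundary \cite{FP}, so $M$
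is projective with quotient singularities.  The space $\Mor_d(X)$ of maps
$\bP^1\to X$ of degree $d$ is smooth, irreducible \cite{KP}, and dense in
$M$.  For $1\leq i\leq m$ and $0<e\leq d$, let $D_{i,e}$ be the boundary
divisor whose general curve has an extra component of degree $e$ carrying
only the $i$-th marked point.  Define $D_{0,e}$ in the same way with an
unmarked extra component.  Set $D_i=\sum_eD_{i,e}$, and let
$\ev:M\to X^m$ be the evaluation map.

For $m=3$ the next lemma is \cite[Remark~5.3]{BM}, see also
\cite[Prop.~2.2]{BCMP26}.

\begin{lemma}\label{lem:product}
  For $a_1,\dots,a_{m-1}\in K(X)$, the coefficient of $q^d$ in
  $a_1\star\dots\star a_{m-1}$ is
  $(\ev_m)_*\big([\cO_M(-D_m)]\cdot\prod_{i<m}\ev_i^*a_i\big)$.
\end{lemma}
\begin{proof}
  Let $\Psi=1+\sum_{e>0}q^e(\ev_2)_*\ev_1^*$, where the maps are defined on
  $\Mb_{0,2}(X,e)$.  We have
  \[
  \Psi(a_1\star\dots\star a_{m-1})=
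  \sum_dq^d\,(\ev_m)_*\Big(\prod_{i<m}\ev_i^*a_i\Big)\,.
  \]
  For $m=3$ this is the definition of the product.  In general, all points
  of $\Mb_{0,m}$ have the same class in $K$-theory, so we may replace our
  point by a chain of $m-2$ lines and apply the splitting axiom
  \cite{Giv,Lee} at each node.  The expansion of $\Psi^{-1}$ is an
  alternating sum over chains of curves attached at the last marked point.
  These chains describe the intersections of the divisors $D_{m,e}$, so
  the lemma follows by inclusion-exclusion.
\end{proof}

\begin{prop}\label{prop:criterion}
  The monomial $q^d$ appears in some product of $m-1$ Schubert classes if
  and only if $\omega_M(D_m)\otimes\ev^*L$ has a non-zero section for some
  line bundle $L$ on $X^m$.  For $m=3$ the same holds in equivariant
  quantum $K$-theory.
\end{prop}
\begin{proof}
  Let $\cO_X(1)$ be very ample.  There is an effective Cartier divisor
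  $\Delta$ with support $D_m$ such that $\Delta+\ev_m^*\cO_X(1)$ is nef and
  big.  For $m=3$ this is \cite[Lemma~3.1 and Thm.~3.2]{BCMP26}.  For
  larger $m$, pull back along the birational morphism that keeps only
  $p_1,p_2,p_m$.

  Let $L$ be ample.  For small rational $\delta>0$ the pair
  $(M,D_m-\delta\Delta)$ is klt, and $\delta\Delta+\ev^*L$ is nef and big.
  By Kawamata-Viehweg vanishing \cite[Thm.~2.70]{KM}, the sheaf
  $\cO_M(-D_m)\otimes\ev^*L^{-1}$ has cohomology only in degree $\dim M$.
  This group is dual to $H^0(\omega_M(D_m)\otimes\ev^*L)$.

  If a non-zero section exists, we may take $L$ ample, and then
  $\ev_*[\cO_M(-D_m)]$ is a non-zero class in $K(X^m)=K(X)^{\otimes m}$.
  If no section exists, then $R\ev_*\cO_M(-D_m)$ has no cohomology after
  twisting by any negative power of a very ample line bundle, so this
  complex is zero.  Now use Lemma~\ref{lem:product}, or its equivariant
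  form \cite[Prop.~2.2]{BCMP26}.
\end{proof}

\begin{defn}
  A map $f:\bP^1\to X$ is {\em flexible\/} if there is a rational map
  $F:\bA^1\times\bP^1\dashrightarrow X$, regular along $\{0\}\times\bP^1$
  and $\bA^1\times\{p_3\}$, such that $F(0,-)=f$, the map $F(z,-)$ varies
  with $z$, and the points $F(z,p_1)$, $F(z,p_2)$, $F(z,p_3)$ do not.
\end{defn}

\begin{cor}\label{cor:flexible}
  If the general map of degree $d$ is flexible, then $d$ does not occur.
\end{cor}
\begin{proof}
  Take $m=3$.  Resolving $F$ requires no blow-up on $\bA^1\times\{p_3\}$,
  so $F$ defines a non-constant morphism $\bA^1\to M\setminus D_3$ that is
  contracted by $\ev$.  Let $M'\to M$ be a log resolution that is an
  isomorphism over $\Mor_d(X)$, and let $D'$ be the reduced preimage of
  $D_3$.  Rational curves form countably many families.  Hence there is a
  dominant morphism $Y\times\bP^1\to M'$, with $Y$ smooth of dimension
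  $\dim M-1$, such that $\ev$ contracts each $\{y\}\times\bP^1$ and the
  preimage of $D'$ lies in $Y\times\{\infty\}$.

  Since $M$ is klt and $(M,D_3)$ is log canonical, a section of
  $\omega_M(D_3)\otimes\ev^*L$ gives a section of
  $\omega_{M'}(D')\otimes\ev^*L$.  Its pullback to $Y\times\bP^1$ has at
  most a simple pole along $Y\times\{\infty\}$.  It vanishes because
  $\omega_{\bP^1}(\infty)$ has negative degree.
\end{proof}

\section{Geometry of general rational curves}\label{sec:general}

Fix a Borel subgroup $B\subset P$.  Let $Q\supset B$ be parabolic, with
positive roots $R^+_Q$, and let $e$ be an effective degree on $G/Q$.  There
is a unique lift $e_B$ of $e$ to the coroot lattice such that
$\langle\beta,e_B\rangle\in\{0,-1\}$ for all $\beta\in R_Q^+$.  A general
map $g\in\Mor_e(G/Q)$ lifts to a map to $G/B$ of degree $e_B$ \cite{Wood}.
The bundle for the Levi quotient of $Q$ defined by $g$ is then induced from
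the torus bundle of degree $e_B$.

In classical types this has the following meaning.  The successive
quotients of the flag defined by $g$ are {\em balanced}, that is, the
degrees of their summands differ by at most one.  If the middle quotient
$S^\perp/S$ has rank $v\geq3$, then it is $\cO^v$ or
$\cO^{v-2}\oplus\cO(1)\oplus\cO(-1)$.

\begin{lemma}\label{lem:lift}
  Let $Q\supset P$, let $e$ be the image of $d$ in $H_2(G/Q;\Z)$, and let
  $g\in\Mor_e(G/Q)$ be general.  Assume that $g$ has a lift
  $s:\bP^1\to X$ of degree at most $d$.  Then $(s(p_1),s(p_2))$ is a limit
  of pairs $(f(p_1),f(p_2))$, where $f$ is a lift of $g$ of degree $d$.  In
  particular, $\Mor_d(X)\to\Mor_e(G/Q)$ is dominant.
\end{lemma}
\begin{proof}
  Regard $s$ as a section of $\bP^1\times_{G/Q}X\to\bP^1$.  Attach lines in
  the fibers, away from $p_1$ and $p_2$, to reach the degree $d$.  The
  vertical tangent bundle is globally generated on these lines.  Along $s$
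  it is a quotient of the adjoint Levi bundle, whose summands have degree
  at least $-1$.  So its $H^1$ vanishes on the nodal curve, which therefore
  deforms to a section.
\end{proof}

\begin{prop}\label{prop:simple}
  If $d$ occurs, then $\langle\alpha,d_B\rangle\leq2$ for each simple root
  $\alpha\notin\Delta_P$.
\end{prop}
\begin{proof}
  Lift a general map $f$ to $G/B$ with degree $d_B$.  The root $\alpha$
  defines a $\bP^1$-fibration of $G/B$ whose fibers embed in $X$.  The lift
  is a section of the induced ruled surface, that is, a line subbundle $E$
  of a bundle $V$ of rank two with
  $\deg(E^*\otimes V)=\langle\alpha,d_B\rangle$.  If this degree is at
  least $3$, then $h^0(E^*\otimes V)\geq5$.  So some non-zero
  $\phi:E\to V$ vanishes at $p_3$ and takes values in $E$ at $p_1$ and
  $p_2$.  It does not map $E$ to itself, so the images of $1+z\phi$ show
  that $f$ is flexible.
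\end{proof}

\begin{remark}\label{rmk:finite}
  Fundamental weights are non-negative combinations of simple roots, so
  Proposition~\ref{prop:simple} implies that finitely many degrees occur.
  It also contains the bound $d\leq d_X(2)$ of \cite{BCMP13}.  Indeed,
  $\langle\alpha,d_B\rangle$ equals
  $\lceil d/k\rceil+\lceil d/(N-k)\rceil$ for $\operatorname{Gr}(k,N)$ and
  $2\lceil d/k\rceil$ for $\operatorname{LG}(k,2k)$, and it exceeds $2$ for
  $\operatorname{OG}(k,2k)$ when $2d>k$.  For quadrics, the Cayley plane,
  and the Freudenthal variety it is at least $d$, $3d/4$, and $2d/3$,
  respectively.
\end{remark}

From now until the last proof of the paper, $X$ is classical.  Outside type
A put $S_{N-k}=S_k^\perp$ and $w=N-2k_r$.  Write $I_l=(k_{l-1},k_l]$ and
$n_l=|I_l|$.  An {\em interval\/} is a union $I=(u,v]$ of consecutive
blocks, and a {\em left interval\/} consists of left blocks.  For each
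endpoint $x$ of a block set $d(x)=\int_dc_1(S_x^*)$, and define
\[
E_I=S_v/S_u\,,\qquad \mu_I=\frac{d(v)-d(u)}{v-u}\,,\qquad
\delta_I(x)=d(x)-d(u)-(x-u)\mu_I\,.
\]
Thus $\mu_I$ is the slope of $f^*E_I^*$ for $f\in\Mor_d(X)$.  The middle
block is given slope zero, also when it is empty.

The pairing of a simple root $\alpha\notin\Delta_P$ with $d_B$ does not
increase when $d_B$ is averaged over the Weyl group of $P$.  So
Proposition~\ref{prop:simple} shows that, outside type A, a degree that
occurs satisfies $\mu_{I_l}-\mu_{I_{l+1}}\leq2$ and $\mu_{I_r}\leq2$.  Hence
\begin{equation}\label{eqn:crude}
  \mu_{I_l}\leq2(r-l+1)\leq N-2k_l+2\,.
\end{equation}

\begin{lemma}\label{lem:end}
  Let $I=(u,u+n]$ be a left interval whose blocks have size at most $h$.
  Assume that $\delta_I(u+x)\geq x(n-x)/2h$ whenever $0<x<n$ and $u+x$ is
  an endpoint of a block.  For general $f\in\Mor_d(X)$, the bundle
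  $E=f^*E_I$ is balanced, and the endomorphisms of $E$ that preserve its
  tautological flag form a space of dimension at most $8nh$.
\end{lemma}
\begin{proof}
  Let $G/Q$ be obtained by forgetting the subspaces strictly between $S_u$
  and $S_{u+n}$.  For a general map $g$ to $G/Q$, the bundle $g^*E_I$ is a
  twist of $\cO^p\oplus\cO(1)^{n-p}$.  A coordinate flag that starts with
  the summands $\cO(1)$ gives a lift of $g$ with $\delta_I\leq0$.  This
  lift has degree at most $d$, so $E$ is balanced by Lemma~\ref{lem:lift}.
  Then $\dim\operatorname{End}(E)=n^2$, and we may assume $n>8h$.

  The bundle $\cO^p$ has a complete flag whose member of rank $x$ has
  degree $-\min(x,p-x)$, and whose fibers at $p_1$ and $p_2$ are opposite.
  To see this, choose coordinates $[z_0:z_1]$ that vanish at these two
  points, and take first the vectors $z_0e_i+z_1e_{p+1-i}$ for
  $i\leq p/2$, then the basis vectors $e_i$ for $i>p/2$, saturating at each
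  step.  Follow this flag by the analogous flag in $\cO(1)^{n-p}$.  The
  resulting lift of $g$ satisfies
  \[
  \delta_I(u+x)\leq2\min(x,n-x)\leq x(n-x)/2h\,,
  \]
  so its degree is at most $d$.

  If an endomorphism preserves the complete flags at $p_1$ and $p_2$, then
  its component $\cO^p\to\cO(1)^{n-p}$ vanishes at two points and is zero.
  It is therefore diagonal.  Passing to the partial flags removes at most
  $n(h-1)/2$ conditions at each point.  So the endomorphisms that preserve
  the partial flags at $p_1$ and $p_2$ have dimension at most $nh$.  By
  Lemma~\ref{lem:lift} and semicontinuity, the same holds for general $f$.
\end{proof}

\section{Slope inequalities for classical flag varieties}\label{sec:slopes}

In this section $d$ is a degree that occurs and $f\in\Mor_d(X)$ is general.
By Corollary~\ref{cor:flexible}, it is contradictory for $f$ to be flexible.

\begin{prop}\label{prop:outer}
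  Let $A$ be a left block or the middle block, of size $h$.  Let $I$ be a
  left interval adjacent to $A$ whose blocks have size at most $h$.  If $I$
  precedes $A$, then
  \[
  \mu_I-\mu_A\leq\frac{|I|}{2h}+14\,.
  \]
  If $I$ follows $A$, then $\mu_A-\mu_I$ satisfies the same bound.
\end{prop}
\begin{proof}
  The second case is obtained by applying the argument for the first to
  the dual of $f^*E_{A\cup I}$.  So let $I=(u,u+n]$ be a shortest interval
  preceding $A$ that violates the inequality, and set $\mu=\mu_I-\mu_A$.
  Every shorter interval $I'=(u+x,u+n]$ satisfies the inequality, which
  gives
  \[
  \delta_I(u+x)=(n-x)(\mu_I-\mu_{I'})>x(n-x)/2h\,.
  \]
  Thus Lemma~\ref{lem:end} applies to $E=f^*E_I$.

  Let $V=f^*E_{I\cup A}$ if $A$ is a left block, and let
  $V=f^*(S_u^\perp/S_u)$ otherwise.  For $i=1,2,3$, refine the tautological
  flag of the fiber $E(p_i)$ to a complete flag.  Consider the maps
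  $\phi:E\to V$ that restrict to strictly triangular endomorphisms of these
  three fibers.

  If $A$ is a left block, they form a space of dimension at least
  \[
  n(n+h)+nh\mu-3\Big(nh+\frac{n(n+1)}2\Big)\geq nh(\mu-6)-\frac{n^2}2\,.
  \]
  If $A$ is the middle block, we also require the vanishing of the two
  bilinear forms $\langle\phi x,y\rangle+\langle x,\phi y\rangle$ and
  $\langle\phi x,\phi y\rangle$ on $E$.  Each is a section, vanishing at
  $p_1,p_2,p_3$, of a bundle of rank $n(n-\varepsilon)/2$ and slope $2\mu$.
  Since $E$ is balanced and $\mu>14$, each form imposes
  $n(n-\varepsilon)(\mu-1)$ homogeneous equations on $\phi$.  Using
  $h=w+2\varepsilon\geq1$, we find a cone of solutions of dimension at least
  \begin{multline*}
    n(2n+w)(\mu+1)-3\Big(n(n+w)+\frac{n(n+1)}2\Big)
    -2n(n-\varepsilon)(\mu-1)\\
    =nh\mu-\frac{n^2}2-n\Big(2w+2\varepsilon+\frac32\Big)
    \geq nh(\mu-6)-\frac{n^2}2\,.
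  \end{multline*}

  In both cases the dimension exceeds $8nh$.  Hence some solution $\phi$
  is not an endomorphism of $E$ preserving its flag.  Replace this flag by
  its image under $1+z\phi:E\to V$, and leave the other subspaces
  unchanged.  The new flags are isotropic when this is required.  They vary
  with $z$, and they are defined and constant at the three points, where
  $1+z\phi$ is unipotent.  So $f$ is flexible.
\end{proof}

If the form is orthogonal and $w=2$, then $S_{k_r}$ lies in two maximal
isotropic subspaces $S^+$ and $S^-$.  Adding either one to the flag gives a
description of $X$ with an extra left block of size one.
Lemma~\ref{lem:end} and the case of left blocks in
Proposition~\ref{prop:outer} hold for this description, with the same
proofs.

\begin{prop}\label{prop:inner}
  Assume that $X$ is not of type A.  Let $A=I_l$ have size $h$, assume
  that the later left blocks have size at most $h$, and set $v=N-2k_l$.
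  Then $\mu_A\leq v/2h+21$.
\end{prop}
\begin{proof}
  Suppose not.  Then $v\geq20$ by (\ref{eqn:crude}).  By
  Proposition~\ref{prop:outer}, every left interval that follows and is
  adjacent to $A$ has positive slope, including those that end at $S^\pm$.
  Let $G/Q$ be obtained by forgetting the isotropic subspaces larger than
  $S_{k_l}$, and let $e$ be the image of $d$.  For the degree $e_B$ these
  slopes are at most zero.  So Lemma~\ref{lem:lift} shows that $f$ projects
  to a general map to $G/Q$.

  Set $V=f^*(S_{k_{l-1}}^\perp/S_{k_{l-1}})$, $R=f^*E_A\subset V$, and
  $W=R^\perp/R$.  Then $R$ is balanced and $W=\cO^{v-2}\oplus W_1$, where
  $W_1$ is $\cO^2$ or $\cO(1)\oplus\cO(-1)$.  Moreover, $R^\perp$ is a
  general extension of $W$ by $R$.  Indeed, $\Mor_e(G/Q)$ is smooth over
  the stack of $Q$-bundles because the trivial $G$-bundle is rigid, and a
  surjection of structure groups induces a smooth map of stacks of bundles.

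  Put $c=\min(h,\lfloor v/10\rfloor)$.  Let $R_0\subset R$ be the sum of
  the $h-c$ summands of largest degree, and replace $V$ and $R$ with
  $R_0^\perp/R_0$ and $R/R_0$.  This preserves $W$ and the generality of
  the extension.  Now $R$ has rank $c$.  Since $v/2c\leq v/2h+8$, our
  assumption and (\ref{eqn:crude}) show that $s=-\deg R$ satisfies
  \[
  v/2+13c<s\leq c(v+2)\,.
  \]
  The preimage of $\cO^{v-2}$ in $R^\perp$ is balanced.  In fact, the
  extensions of $\cO^{v-2}$ by bundles of rank $c$ and degree $-s$ form an
  irreducible family, and this family contains the balanced bundle because
  its dual is globally generated.  It follows that
  \begin{equation}\label{eqn:perp}
    h^0(R^\perp)\leq\max(2,\,v+c-s)\,,
  \end{equation}
  and that every line subbundle of $(R^\perp)^*$ has degree at most
  $\lceil s/(v+c-2)\rceil\leq2c$.

  Equip $V\oplus W$ with the difference of the two forms.  The graph
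  $\Lambda$ of $R^\perp\to W$ is a maximal isotropic subbundle, of rank
  $v+c$, that contains $R$.  Choose a maximal isotropic subspace
  $\Phi\subset W(p_1)$ containing the isotropic flag defined by $f(p_1)$,
  and set
  \[
  U=\{u\in H^0(V\oplus W)\mid u(p_1)\in\Lambda(p_1)+\Phi,\ \
  u(p_2)\in\Lambda(p_2)\}\,.
  \]
  Counting conditions gives $\dim U\geq\dim\Phi=\lfloor v/2\rfloor$.  The
  pairing of two elements of $U$ is a constant that vanishes at $p_2$, so
  $U$ is isotropic.  Each $u\in U$ defines a section
  $\xi_u=\langle-,u\rangle$ of $\Lambda^*(-p_2)$.  The kernel of
  $u\mapsto\xi_u$ is $H^0(\Lambda)$, so by (\ref{eqn:perp}) these sections
  form a space of dimension at least
  \[
  \min(\lfloor v/2\rfloor-2,\ 12c-1)>2c\,.
  \]
  If $\xi_u$ vanishes on $R$, then $u\in H^0(\Lambda)+H^0(W(-p_2))$, and
  $h^0(W(-p_2))\leq1$.  So we can choose $u$ with $\xi_u|_R\neq0$.  The
  line subbundle of $\Lambda^*$ containing $\xi_u$ has at most $2c$
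  independent sections that vanish at $p_2$.  So we can choose $u'\in U$
  such that $\xi_u$ and $\xi_{u'}$ are generically independent.

  Let $\varphi$ be a rational function on $\bP^1$ with divisor $p_3-p_2$,
  and define
  \[
  \phi(x)=\varphi\cdot\big(\langle x,u\rangle\,u'+
  \varepsilon\,\langle x,u'\rangle\,u\big)\,.
  \]
  This rational endomorphism of $V\oplus W$ is skew-adjoint with square
  zero, so $1+z\phi$ is an isometry.  Its restriction to $\Lambda$ is
  regular.  Set $\Lambda_z=(1+z\phi)\Lambda$, and work on the open subset
  of $\bA^1\times\bP^1$ where the composition $\Lambda\to\Lambda_z\to V$ is
  injective on fibers.  It contains $\{0\}\times\bP^1$ and
  $\bA^1\times\{p_3\}$.  On this set $R_z=\Lambda_z\cap V$ is isotropic of
  rank $c$, and $\Lambda_z$ is the graph of an isometry
  $R_z^\perp/R_z\to W$.  Pulling back the flag of $W$ gives a family of
  flags $F$ that deforms $f$.

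  For $z$ near zero, $\Lambda_z$ and $\Lambda$ have the same fibers at
  $p_2$ and $p_3$.  At $p_1$ we have
  $\Lambda_z(p_1)\subset\Lambda(p_1)+\Phi$.  Hence $R_z(p_1)=R(p_1)$, and
  the isometry differs from the identity by a map into $\Phi$.  Such an
  isometry fixes $\Phi^\perp\supset\Phi$ pointwise, so $F(z,p_1)=f(p_1)$.
  Finally, for local sections $x$ of $\Lambda$ and $y$ of $R$,
  \[
  \langle y,\phi(x)\rangle=\varphi\cdot\big(\xi_u(x)\,\xi_{u'}(y)+
  \varepsilon\,\xi_{u'}(x)\,\xi_u(y)\big)\,.
  \]
  This is not identically zero by the choice of $u$ and $u'$.  So
  $R_z^\perp$ varies with $z$, and $f$ is flexible.
\end{proof}

\begin{cor}\label{cor:upper}
  For $k=k_l<N$ we have $d(k)\leq\sum_{a\leq k<b}\theta(a,b)$, where
  \[
  \theta(a,b)=\frac1{2\,h(a,b)}+\frac{84}{\max(h(a,b),\,b-a+1)}\,.
  \]
\end{cor}
\begin{proof}
  Let $J=(u,v]$ be a left interval or, outside type A, the mirror image of
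  a left interval or an interval with $u+v=N$.  We show by induction on the
  number of blocks that
  \[
  \delta_J(x)\leq\sum_{u<a\leq x<b\leq v}\theta(a,b)
  \]
  at each endpoint $x$ of a block of $J$.  The corollary is the case
  $J=(0,N]$.  For a single block both sides vanish.

  Otherwise choose a block of $J$ of maximal size $h$, and note that
  $h\leq|J|$.  Cut $J$ at the ends of this block, and also at the ends of
  its mirror image if that belongs to $J$.  We obtain at most five pieces
  $J_1,\dots,J_p$, where an empty middle block may be a piece.  Each piece
  satisfies the induction hypothesis.  Propositions \ref{prop:outer} and
  \ref{prop:inner}, with the symmetry $d(N-x)=d(x)$ outside type A, give
  \[
  \mu_{J_i}-\mu_{J_{i+1}}\leq\frac{|J_i|+|J_{i+1}|}{2h}+21\,.
  \]

  Let $x_i$ be the cut between $J_i$ and $J_{i+1}$, and set
  \[
  T_i(x)=(\min(x,x_i)-u)(v-\max(x,x_i))/|J|\,.
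  \]
  This piecewise linear function vanishes at $u$ and $v$, and its slope
  drops by one at $x_i$.  Let $\nu(x)$ count the pairs $a\leq x<b$ that lie
  in different pieces.  Then $0\leq T_i\leq\nu/|J|$, and comparing slopes
  gives $\nu=\sum_i(|J_i|+|J_{i+1}|)\,T_i$.  For $x$ in the piece $J_j$ we
  obtain
  \[
  \delta_J(x)-\delta_{J_j}(x)=\sum_i(\mu_{J_i}-\mu_{J_{i+1}})\,T_i(x)
  \leq\nu(x)\Big(\frac1{2h}+\frac{84}{|J|}\Big)\,.
  \]
  Every pair counted by $\nu(x)$ has $h(a,b)=h$ and $b-a+1\leq|J|$, which
  completes the induction.
\end{proof}

\section{Differential forms on spaces of stable maps}\label{sec:forms}

Let $m\geq3$ be arbitrary.  We work on the open part $\cM$ of the stack
underlying $M$ where the domain has at most one node.  Its complement has
codimension at least two.  A logarithmic form on $\cM$ therefore extends to
the whole stack and descends to $M$.

Let $\pi:\mathcal C\to\cM$ be the universal curve and $f:\mathcal C\to X$
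the universal map.  The curve $\mathcal C$ is a blow-up of
$\cM\times\bP^1$, with exceptional divisors $\cE_{i,e}$ over $D_{i,e}$.  We
write line bundles additively, and integer twists refer to
$\cO_{\bP^1}(1)$.  For $\lambda\in\operatorname{Pic}(X)$ and $V\in K(X)$,
define line bundles $H(\lambda)$ and $\vartheta(V)$ on $\cM$ by
\[
f^*\lambda=\pi^*H(\lambda)+\cO(\lambda(d))-\sum_{i,e}\lambda(e)\,\cE_{i,e}
\,,\qquad \vartheta(V)=-\det R\pi_*\big(f^*V(-1)\big)\,.
\]
For a function $\psi$ on degrees, set $D[\psi]=\sum_{i,e}\psi(e)D_{i,e}$,
where $0\leq i\leq m$.  Given a line bundle $L$ and a $\Q$-divisor $D'$, we
write $L\succeq D'$ if $L$ has a non-zero rational section whose divisor is
at least $D'$.  It is essential that the following identities hold
integrally, and not only up to torsion.

\begin{lemma}\label{lem:pic}
  Let $V$ be a vector bundle on $X$ of rank $n$, with $v=c_1(V)$.

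  \noindent{\rm(a)} We have
  $H(\lambda)=\ev_i^*\lambda+\sum_e\lambda(e)D_{i,e}$ for $1\leq i\leq m$,
  and $H(\lambda)\succeq0$ if $\lambda$ is nef.

  \noindent{\rm(b)} For $\nu\in\Z$ and any integer-valued function $j$ on
  degrees,
  \[
  -\det R\pi_*\Big(f^*V(-\nu-1)\big({\textstyle\sum}\,j(e)\cE_{i,e}\big)\Big)
  =\vartheta(V)+\nu H(v)-D\big[jv-n\tbinom j2\big]\,.
  \]

  \noindent{\rm(c)} We have $\vartheta(V)-\vartheta(V^*)=D[v]$.

  \noindent{\rm(d)} For $Z\in K(X)$, the bundle $\vartheta(Z)$ depends only
  on $c_1(Z)$ and $\ch_2(Z)$.

  \noindent{\rm(e)} We have
  $\omega_\cM=\vartheta(T_X)-H(c_1(T_X))-2D_0-D_1-\dots-D_m$.
\end{lemma}
\begin{proof}
  Restrict the definition of $H(\lambda)$ to the $i$-th marked section to
  get the identity in (a).  Restricting instead to a further point
  $p\in\bP^1$ shows that, outside codimension two, $H(\lambda)$ is the
  pullback of $\lambda$ by evaluation at $p$.  This gives the rest of (a),
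  and the dependence on $\nu$ in (b).  Raising the coefficient of
  $\cE_{i,e}$ from $j$ to $j+1$ adds a quotient sheaf on $\cE_{i,e}$ with
  Euler characteristic $v(e)-nj$ on each fiber.  This proves (b).  Part (c)
  follows from Serre duality and the case $j=1$ of (b), because
  $\omega_\pi=\cO(-2)+\sum\cE_{i,e}$.

  We have $\vartheta(\cO_X)=0$.  A class with vanishing rank, $c_1$, and
  $\ch_2$ is an integer combination of Schubert classes of codimension at
  least three.  The curves meeting a general translate of such a Schubert
  variety have codimension at least two in $\cM$, which proves (d).

  The stack $\cM$ is smooth over the stack of domain curves, with relative
  tangent bundle $\pi_*f^*T_X$.  By (b), its determinant is
  $H(c_1(T_X))-\vartheta(T_X)$.  The stack of domains has a dense open
  point.  A versal deformation of a domain in $D_0$ is the blow-up of
  $\bA^2\times\bP^1$ along $\{z=0,\ t=x\}$, where $(x,z)\in\bA^2$ and $t$
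  is a coordinate on $\bP^1$.  The automorphisms of the extra component act
  by $z\partial_x$ and $z\partial_z$, whose determinant vanishes to order
  two.  Along the other divisors $D_i$ the coordinate $x$ is absent, and
  only $z\partial_z$ remains.  So the canonical class of the stack of
  domains pulls back to $-2D_0-D_1-\dots-D_m$.
\end{proof}

\begin{lemma}\label{lem:theta}
  {\rm(a)} If $V$ pulls back to $\cO(\nu)^n$ along some map in $\Mor_d(X)$,
  and $v=c_1(V)$, then $\vartheta(V)+\nu H(v)\succeq D[v/2+v^2/2n]$.

  \noindent{\rm(b)} Let $S$ be an isotropic tautological bundle such that
  $S^\perp/S$ pulls back to a trivial bundle along some map in $\Mor_d(X)$.
  Then $\vartheta(-2S)\succeq D[-c_1(S)]$.  If the form is orthogonal, then
  $\vartheta(-S)\succeq D[-c_1(S)/2]$.
\end{lemma}
\begin{proof}
  The complex in Lemma~\ref{lem:pic}(b) is generically acyclic.  Locally it
  is a map between two bundles of equal rank, whose determinant is a
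  non-zero section of the displayed line bundle.  Choose
  $j=\lceil v/n\rceil$ and put $y=nj-v$.  Then (a) follows from
  \[
  jv-n\binom j2=\frac v2+\frac{v^2}{2n}+\frac{y(n-y)}{2n}\,.
  \]

  By (a) and Lemma~\ref{lem:pic}(c), the bundle
  $\vartheta(S^\perp/S)=\vartheta(-2S)+D[c_1(S)]$ has a non-zero section.
  Over $\Mor_d(X)$, where we omit $f^*$, this section is the determinant of
  \[
  H^1(S(-1))\to H^1(S^\perp(-1))\cong H^0(S^*(-1))\cong H^1(S(-1))^*\,.
  \]
  Split \v{C}ech cocycles for $S(-1)$ as $a=a_0-a_\infty$ and
  $b=b_0-b_\infty$ in the acyclic bundle $\cO(-1)^N$.  Up to sign, the
  above map is the bilinear form
  $\operatorname{Res}\langle a_0,b_\infty\rangle$.  If the form on $\C^N$
  is symmetric, then $\langle a,b\rangle=0$ shows that this bilinear form
  is alternating.  Its Pfaffian is a rational section of $\vartheta(-S)$
  whose square is the determinant, so its divisor is at least
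  $D[-c_1(S)/2]$.
\end{proof}

\subsection{A chain of quotients}

For $0<k_l<N$, let $h_l$ be the larger of the sizes of $I_l$ and the block
that follows it.  In type C only, increase $h_l$ by one if it is odd and at
least $3$.  For $t\geq0$, let $G/P_t$ be the quotient of $X$ that forgets
every $S_{k_l}$ with $h_l\leq t$.  Then $P_0=P$, and $P_t=G$ for
$t\geq t_0=\max h_l$.  Let $\cI_t$ be the set of left blocks of $G/P_t$,
and let $S^{(t)}$ be the last member of its flag, which is $\C^N$ in type A.

Let $y_1,\dots,y_N$ be the standard weights, so that
$c_1(S_k^*)=y_1+\dots+y_k$, and set $y_I=\sum_{a\in I}y_a$.  In type A we
have $\sum y_a=0$, and otherwise $y_{N+1-a}=-y_a$.  We identify weights
with coweights by the standard Euclidean product.  Let $\Pi_t$ be the
orthogonal projection onto the span of the $y_I$ for $I\in\cI_t$.  The
images of these projections decrease, and $\Pi_t=0$ for $t\geq t_0$.  With
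$\rho$ half the sum of the positive roots,
\[
c_1(T_X)=2\,\Pi_0\rho=\sum_{l=1}^ra_l\,y_{I_l}\,,\qquad
a_l=N+\varepsilon-k_{l-1}-k_l\,.
\]

Define $\lambda=\sum_l(a_l/2-\eta_l)\,y_{I_l}$ by rounding each $a_l/2$
down to an integer.  If the form is orthogonal and $w\leq1$, round down to
an element of $a_r/2+\Z$ instead.  Thus $\eta_l\in\{0,\frac12\}$.  In type
A we also allow a second choice, in which each $a_l/2$ is rounded up.  The
coefficients of $\lambda$ strictly decrease, and they are positive outside
type A.  So $\lambda$ is an ample class in $\operatorname{Pic}(X)$.  Set
\[
\gamma=\sum_{t\geq1}\frac{(\Pi_{t-1}-\Pi_t)\,\lambda}t
=\sum_{t\geq1}\frac{\lambda-\Pi_t\lambda}{t(t+1)}\,.
\]
The first expression shows that $\sum_{t\geq0}\Pi_t\gamma=\lambda$.

\begin{prop}\label{prop:lower}
  There is an integer $m_0\geq3$ with the following property.  If $\ell>0$
  is sufficiently divisible and $d\in H_2(X;\Z)$ is the class of
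  $\ell\gamma$, then $q^d$ appears in a product of $\ell+m_0-1$ Schubert
  classes.
\end{prop}
\begin{proof}
  Choose $m_0\geq3$ so that $m_0\lambda-c_1(T_X)$ is nef, and take
  $m=\ell+m_0$.  The weight $\lambda-\Pi_s\lambda$ lies in the span of the
  simple roots of $P_s$ and is dominant for them, so it is a non-negative
  combination of them.  Hence
  \[
  \gamma-\Pi_t\gamma=\sum_{s\geq1}
  \frac{\lambda-\Pi_{\min(s,t)}\lambda}{s(s+1)}
  \]
  is a non-negative combination of the simple coroots of $P_t$.  In
  particular $d$ is effective.  Its image $e$ in $H_2(G/P_t;\Z)$ has
  $e_B=\ell\,\Pi_t\gamma$, and Lemma~\ref{lem:lift} shows that a general
  map of degree $d$ projects to a general map to $G/P_t$.  Along such a
  map, $E_I$ pulls back to $\cO(-\mu_I)^{|I|}$ for each $I\in\cI_t$.
  Outside type A, $(S^{(t)})^\perp/S^{(t)}$ pulls back to a trivial bundle.

  Consider the following class, whose last term is omitted in type A:
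  \[
  Z=\sum_{l=1}^r\big(\det E_{I_l}-n_lE_{I_l}\big)+(w+2\varepsilon)\,S_{k_r}\,.
  \]
  Invariant quadratic forms vanish in $H^4(G/B;\Q)$, so
  $\ch_2(T_X)=-\frac12\sum_{\beta\in R_P^+}\beta^2$.  The block $I_l$
  contributes $\ch_2(\det E_{I_l})-n_l\ch_2(E_{I_l})$ to this sum, and the
  middle block contributes
  $-\frac12(w+2\varepsilon)\ch_2(S_{k_r}^\perp/S_{k_r})
  =(w+2\varepsilon)\ch_2(S_{k_r})$.  Thus $\ch_2(T_X)=\ch_2(Z)$.  The
  formula for $a_l$, with $\sum y_{I_l}=0$ in type A, shows that
  $c_1(T_X)-c_1(Z)=2c_1(L)$ for a line bundle $L$.  By
  Lemma~\ref{lem:pic}(c,d),
  \[
  \vartheta(T_X)=\vartheta(Z+L-L^*)=\vartheta(Z)+D[c_1(L)]\,.
  \]

  Now add the zero class
  $\sum_{t<t_0}\big(\sum_{I\in\cI_t}E_I-S^{(t)}\big)$ to $Z$.  We have
  $I_l\in\cI_t$ for $t<n_l$, so the terms $-n_lE_{I_l}$ cancel.  Outside
  type A we have $S^{(t)}=S_{k_r}$ for $t<h_r$, and
  $h_r\geq w+2\varepsilon$.  So $Z$ becomes a sum of classes
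  $\det E_{I_l}$, classes $E_I$ with $I\in\cI_t$, and classes $-S^{(t)}$.
  In type A the last kind does not affect $\vartheta(Z)$.  In type C each
  distinct $-S^{(t)}$ has even multiplicity, because $w$ is even,
  $h_r\geq2$, and $S^{(t)}$ changes only at even values of $t$.

  Lemma~\ref{lem:theta} therefore applies to all summands.  It requires the
  twist $H(\mu_Iy_I)$ for $E_I$.  For $\det E_{I_l}$ it requires the same
  twist as the $n_l$ canceled copies of $E_{I_l}$ together.  The total
  twist is thus $H(\sum_t\Pi_t(\ell\gamma))=H(\ell\lambda)$.  Keeping only
  the quadratic terms that come from the bundles $\det E_{I_l}$, we obtain
  \[
  \vartheta(T_X)+H(\ell\lambda)\succeq D[\psi]\,,\qquad
  \psi=\tfrac12c_1(T_X)+\tfrac12\sum_ly_{I_l}^2\,.
  \]
  Lemma~\ref{lem:pic}(a,e) and the choice of $m_0$ now give
  \begin{equation}\label{eqn:form}
    \omega_\cM+\sum_{i=1}^m\ev_i^*\lambda\ \succeq\
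    \sum_e(\psi(e)-2)D_{0,e}+
    \sum_{i\geq1,\,e}(\psi(e)-\lambda(e)-1)D_{i,e}\,.
  \end{equation}

  Let $e>0$ and put $b_l=y_{I_l}(e)\in\Z$.  These integers are not all
  zero.  The first non-zero one is positive, and in type A the last
  non-zero one is negative.  For either choice of rounding it follows that
  \[
  \psi(e)-\lambda(e)=\sum_l\big(\tfrac12b_l^2+\eta_lb_l\big)>0\,.
  \]
  Also $\psi(e)>1$, since $\int_ec_1(T_X)\geq2$.  So all coefficients on
  the right of (\ref{eqn:form}) exceed $-1$.  Orders of vanishing are
  integers, so the corresponding section is regular, and
  Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{The largest degree in quantum $K$-theory}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
  The upper bound follows from Corollary~\ref{cor:upper} and
  \[
  \sum_{a\leq k<b}\frac1{b-a+1}\leq\sum_{a\leq k<b}\log\frac{b-a+1}{b-a}
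  =\log\binom Nk\,.
  \]

  Put $\omega=y_1+\dots+y_k$.  Every degree in a product of $m-1$ Schubert
  classes is a sum of $m-2$ degrees that occur.  So
  Proposition~\ref{prop:lower} gives
  $\ell\,\langle\omega,\gamma\rangle\leq(\ell+m_0-2)\,\dm_k$, and letting
  $\ell$ grow we get $\dm_k\geq\langle\omega,\gamma\rangle$.

  For a positive root $\beta\notin R_P^+$, let $t(\beta)$ be the least $t$
  with $\beta\in R_{P_t}^+$.  Then $(\Pi_{t-1}-\Pi_t)\rho$ is half the sum
  of the roots with $t(\beta)=t$.  With $\eta=\sum\eta_l\,y_{I_l}$ we obtain
  \begin{equation}\label{eqn:gamma}
    \langle\omega,\gamma\rangle=
    \sum_\beta\frac{\langle\omega,\beta\rangle}{2\,t(\beta)}
    -\sum_{t\geq1}\frac{\langle\omega,\eta-\Pi_t\eta\rangle}{t(t+1)}\,.
  \end{equation}
  If $\beta=y_a-y_b$, then $t(\beta)=h(a,b)$, unless $X$ has type C and
  $h(a,b)\geq3$ is odd.  In that case
  $t(\beta)=h(a,b)+1\leq\frac43h(a,b)$.  The number
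  $\langle\omega,\beta\rangle$ is at least the number of pairs
  $a\leq k<b$ with $\beta=y_a-y_b$.  Every such pair gives a root, apart
  from the $k$ pairs with $a+b=N+1$ in the orthogonal case.  So the first
  sum in (\ref{eqn:gamma}) is at least $\tau_k$ in type A, at least
  $\tau_k-k/2$ in types B and D, and at least $\frac34\tau_k$ in type C.
  The factor $\frac34$ is needed only if some block has odd size greater
  than one.

  In type A the two choices of $\lambda$ have opposite $\eta$, so for one
  of them the second sum is at most zero.  In the other types the
  coordinates of $\eta-\Pi_t\eta$ are at most $\frac12$, so the second sum
  is at most $k/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
  The square of a point is non-zero in quantum cohomology \cite{FW}, and
  the structure constants of that ring are among those of $\QK(X)$.  So the
  degree of some curve through two general points occurs, and
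  $\dm_\alpha\geq1$.  With Remark~\ref{rmk:finite}, this settles the
  finitely many varieties of exceptional type.

  Let $X$ be classical, and let $k$ be the dimension of the subspace
  corresponding to $\alpha$.  Corollary~\ref{cor:upper} gives
  $\dm_k\leq169\,\tau_k$.  Outside type A, two general isotropic $k$-planes
  span a space of dimension at least $2k-1$.  Hence
  $\dm_k\geq\max(k-1,1)\geq k/2$ by \cite[Lemma~1]{Buch}.  Combining this
  with Theorem~\ref{thm:classical}, we get
  \[
  \tau_k/4\leq\dm_k\leq169\,\tau_k
  \]
  in all classical types.

  The number $d(k)$ equals $d_\alpha$ or $2d_\alpha$, except when the form
  is orthogonal and $N=2k+2$.  In that case it equals
  $d_\alpha+d_{\alpha'}$, where $\alpha$ and $\alpha'$ are exchanged by an
  automorphism of $X$.  So $\dm_k/2\leq\dm_\alpha\leq\dm_k$.

  It remains to compare $\tau_k$ with $\sum_{\beta\geq\alpha}1/c(\beta)$.
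  By the formula for $c_1(T_X)$, the degree of each deformation parameter
  lies between one and three times the larger size of its two adjacent
  blocks.  Hence $h(a,b)\leq c(\beta)\leq3h(a,b)$ when $\beta=y_a-y_b$.
  The roots obtained from pairs $a\leq k<b$ are those above $\alpha$ (or
  $\alpha'$), and each is obtained at most twice.  A pair $(a,N+1-a)$ that
  gives no root contributes no more to $\tau_k$ than the pair $(a,N-a)$, or
  than $(k-1,k+1)$ if $a=k=N/2$.  The two sums therefore agree up to an
  absolute factor.
\end{proof}

\end{document}
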